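# A Least-Squares Proof of Covert Communication and Key Generation Over Quantum State-Dependent Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the achievability theorem of ZivariFard, Chou, and Wang for covert communication and covert secret key generation over quantum state-dependent channels. One quadratic functional controls the encoder, the receiver, and the warden. The resolvability bound comes from Bessel's inequality for this functional, and the decoder is its maximizer. We obtain both one-shot inequalities without their eigenvalue-counting factors, and we deduce the asymptotic rate region. The original covertness inequality is proved for the state that the codebook would produce under perfect encoding. We also bound the state that the warden actually receives. This costs one additional term, and an example shows that the term cannot be omitted.

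## I. Introduction

A covert code must hide from a warden the fact that a transmission is taking place. This usually limits the message to the order of $\sqrt n$ bits in $n$ channel uses [2], [3], but channel state information (CSI) at the transmitter can make the rate positive [4]. ZivariFard, Chou, and Wang [1] extended this to quantum channels whose state is entangled with the transmitter, and showed that a covert secret key can be generated at the same time. Their main result is a one-shot bound [1, Theorem 1], from which they derive a rate region [1, Theorem 2].

The proof in [1] follows the pinching approach of Anshu, Hayashi, and Warsi [5]. It uses the operator Jensen inequality for resolvability, and pinched projectors with the Hayashi–Nagaoka inequality for decoding. The shortest alternative that we can assemble from the literature replaces these two parts by general theorems. Decoding follows from Cheng's trace inequality for the pretty good measurement [6]. Resolvability follows from the trace inequality of Cheng, Gao, Hirche, Huang, and Liu [7], whose proof uses an operator layer cake theorem and an operator change of variables, or from the sharp convex-split bound of Shteyner, Gangwar, and Gour [8, Theorem 3]. This route already removes the eigenvalue-counting factors, but it moves the work into those theorems.

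In this paper, both parts are proved directly from the expression
$$2\operatorname{Tr}[GZ]-\operatorname{Tr}[TZ^2],\qquad Z=Z^\dagger .$$
For resolvability, we average $Z$ over all codewords but one and use orthogonality. For decoding, we observe that the maximizing operators form a measurement, and we complete a square. The remaining inputs are Uhlmann's theorem, the Fuchs–Caves formula for the fidelity, and three textbook matrix inequalities. The proof consists of Section III-A and Appendices A–C.

Two points in the statements of [1] need care. First, the same symbol denotes the warden's actual state in the problem statement and an idealized state in the proof. We prove the one-shot theorem for the idealized state, show that it is false for the actual state, and prove a corrected bound for the latter. The correction does not affect the rates. Second, we prove the whole rate region whenever it contains a pair of positive rates, and show that it can fail otherwise. The counterexamples, in Appendices D and E, are not used in the proof.

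Several ideas are borrowed. We keep the codebook and encoder of [1], which build on [5], [9], [10]. The quadratic expression is the variational form of the Bures, or measured $\chi^2$, quantity [11], [12]. It is applied to privacy amplification in [13] and to convex splitting in [8]. Averaging over all variables but one is Hoeffding's projection [14]. Closest to our Lemma 1, Wilde [15, Lemma 3.2] combines this projection with Bessel's inequality to bound a trace distance. Here the projection is applied to the quadratic expression, which yields the fidelity bound that the encoder needs. Our decoding operators are Personick's least-squares estimators [16] of the events that each codeword was sent. A decoder based on a different operator quotient is due to Beigi and Tomamichel [17].

*Notation:* Hilbert spaces and alphabets are finite, and logarithms are to base 2. The fidelity is $F(\rho,\sigma)\triangleq\|\sqrt\rho\sqrt\sigma\|_1$, and $G_+$ is the positive part of a Hermitian operator $G$. Once an orthonormal basis $\{|x\rangle\}$ is specified, $G_x\triangleq\langle x|G|x\rangle$. With powers taken on the support, let
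$$Q_\gamma(\rho\|\sigma)\triangleq\operatorname{Tr}\Big[\big(\sigma^{\frac{1-\gamma}{2\gamma}}\rho\,\sigma^{\frac{1-\gamma}{2\gamma}}\big)^\gamma\Big].$$
For a classical-quantum state $\rho_{UX}$, we write $D_\gamma(U;X)\triangleq\frac1{\gamma-1}\log Q_\gamma(\rho_{UX}\|\rho_U\otimes\rho_X)$ for the sandwiched Rényi relative entropy. It is additive on tensor powers and tends to $I(U;X)$ as $\gamma\to1$ [18]. Since the operators are block diagonal in $U$,
$$\mathbb E_U\,Q_{1\pm\alpha}(\rho_{X|U}\|\rho_X)=2^{\pm\alpha D_{1\pm\alpha}(U;X)}.\tag{1}$$

## II. Problem Statement

### A. One-Shot Regime

We use the model of [1]. The channel $\mathcal N_{AS\to BE}$ delivers $B$ to the receiver and $E$ to the warden. The CSI is a pure state $|\rho\rangle_{\bar SS}$, of which the transmitter holds $\bar S$. An idle transmitter sends a fixed state $\phi_0$, and the warden then receives $\rho_0\triangleq\operatorname{Tr}_B\mathcal N(\phi_0\otimes\rho_S)$.

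**Definition 1.** A $(2^R,2^{R_K},1)$ code has $N_M\triangleq\lfloor2^R\rfloor$ messages and $N_K\triangleq\lfloor2^{R_K}\rfloor$ keys. It consists of

- for each message $m$, a channel from $\bar S$ to the input $A$ and a classical key $K$;
- a positive operator-valued measure (POVM) on $B$ with outcome $(\hat M,\hat K)$.

The message $M$ is uniform, and $P_e\triangleq\mathbb P\{(\hat M,\hat K)\ne(M,K)\}$. Let $\hat\rho_{MKE}$ be the state that results from running the code, and let $\rho_M$ and $\sigma_K$ be uniform. The two security metrics are
$$\|\hat\rho_{KE}-\sigma_K\otimes\rho_0\|_1,\tag{2a}$$
$$\|\hat\rho_{MKE}-\rho_M\otimes\sigma_K\otimes\rho_0\|_1.\tag{2b}$$
Both measure covertness and the quality of the key. The second also measures the secrecy of the message.

**Definition 2.** A state $\rho_{UAS}=\sum_up_U(u)|u\rangle\langle u|\otimes\rho_{AS|u}$ is *admissible* if its marginal on $S$ is $\rho_S$ and if $\rho_{UBE}\triangleq\mathcal N(\rho_{UAS})$ satisfies $\rho_E=\rho_0$.

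### B. Asymptotic Regime

For $n$ channel uses, replace $\mathcal N$, $|\rho\rangle$, and $\phi_0$ by their tensor powers, and $(R,R_K)$ by $(nR,nR_K)$.

**Definition 3.** A pair $(R,R_K)$ of nonnegative rates is achievable if $P_e$ and (2a) tend to zero along some sequence of codes. The closure of the set of achievable pairs is $\mathcal C_{\text{CC-CSK}}$. Using (2b) in place of (2a) defines $\mathcal C_{\text{CSC-CSK}}$.

## III. Covert Communication and Covert Secret Key Generation

We prove the one-shot theorem first and then apply it to tensor powers.

### A. One-Shot Results

Given a positive integer $R_J$, let $N_J\triangleq2^{R_J}$. A codebook is an array $u(j,k,m)$ of size $N_J\times N_K\times N_M$. Its *ideal state* is
$$\tau_{MKE}\triangleq\frac1{N_JN_KN_M}\sum_{j,k,m}|m\rangle\langle m|\otimes|k\rangle\langle k|\otimes\rho_{E|u(j,k,m)}.$$

**Theorem 1.** *Let $\rho_{UAS}$ be admissible, let $R,R_K\ge0$, let $R_J$ be a positive integer, and let $0<\alpha\le\frac12$. Define*
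$$\begin{aligned}
\epsilon_S&\triangleq2^{\alpha(D_{1+\alpha}(U;S)-R_J-R_K)},\\
\epsilon_B&\triangleq2^{\alpha(R_J+R_K+R-D_{1-\alpha}(U;B))},\\
\epsilon_E&\triangleq2^{\alpha(D_{1+\alpha}(U;E)-R_J-R)}.
\end{aligned}$$
*There are a codebook and a $(2^R,2^{R_K},1)$ code built from it such that*
$$P_e\le\frac2\alpha\epsilon_S+12\epsilon_B,\tag{3a}$$
$$\|\tau_{KE}-\sigma_K\otimes\rho_0\|_1\le\sqrt{3\epsilon_E/\alpha},\tag{3b}$$
$$\|\hat\rho_{MKE}-\tau_{MKE}\|_1\le\sqrt{6\epsilon_S/\alpha}.\tag{3c}$$
*In particular, the metric (2a) is at most $\sqrt{3\epsilon_E/\alpha}+\sqrt{6\epsilon_S/\alpha}$.*

In this notation, [1, Theorem 1] asserts that
$$P_e\le\frac{2v_S^\alpha}{\alpha}\epsilon_S+12v_B^\alpha\epsilon_B,\qquad\|\hat\rho_{KE}-\sigma_K\otimes\rho_0\|_1\le\sqrt{8v_E^\alpha\epsilon_E/\alpha},\tag{4}$$
where $v_X\ge1$ counts the distinct eigenvalues of $\rho_X$. The covertness analysis in [1] defines $\hat\rho_{KE}$ to be our $\tau_{KE}$. With that meaning, (3a) and (3b) imply (4). With the meaning of Section II, (4) fails by Proposition 1 below.

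*Proof.* For Hermitian $G$ and $T\succeq0$, define
$$\Phi(G,T)\triangleq\sup_{Z=Z^\dagger}\big\{2\operatorname{Tr}[GZ]-\operatorname{Tr}[TZ^2]\big\}=\sup_{\{|x\rangle\}}\sum_x\frac{G_x^2}{T_x},\tag{5}$$
with $0/0=0$. The second form, a supremum over orthonormal bases, follows by diagonalizing $Z$ and maximizing over each eigenvalue. For states $\tau$ and $\rho$, let $\Delta(\tau,\rho)\triangleq\Phi(\tau-\rho,\tau+\rho)$. This is the measured Le Cam divergence, and it satisfies
$$\|\tau-\rho\|_1^2\le2\Delta(\tau,\rho),\qquad2-2F(\tau,\rho)\le\Delta(\tau,\rho).\tag{6}$$
The first bound is the Cauchy–Schwarz inequality in an eigenbasis of $\tau-\rho$. For the second, take a basis in which $F(\tau,\rho)=\sum_x\sqrt{\tau_x\rho_x}$, which exists by [19], and sum $(\sqrt{\tau_x}-\sqrt{\rho_x})^2\le(\tau_x-\rho_x)^2/(\tau_x+\rho_x)$.

*Codebook Generation:* Draw the entries $u(j,k,m)$ independently from $p_U$.

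*Encoding:* For each $m$, let $|\psi_m\rangle_{YKAS}$ be a purification of
$$\tau^m_{KAS}\triangleq\frac1{N_JN_K}\sum_{j,k}|k\rangle\langle k|\otimes\rho_{AS|u(j,k,m)},$$
with $\dim Y\ge\dim\bar S$. By Uhlmann's theorem [20], there is an isometry $W_m:\bar S\to YKA$ for which $|\hat\psi_m\rangle\triangleq W_m|\rho\rangle_{\bar SS}$ satisfies
$$\|\hat\psi_m-\psi_m\|^2=2-2F(\tau_S^m,\rho_S)\le\Delta(\tau^m_S,\rho_S).\tag{7}$$
The transmitter applies $W_m$, discards $Y$, measures $K$, and sends $A$.

*Decoding:* Given states $\rho_1,\dots,\rho_N$ with sum $T$, define
$$\Lambda_i\triangleq2\int_0^\infty e^{-tT}\rho_i\,e^{-tT}\,dt.\tag{8}$$
The integral converges because $\rho_i$ is supported in the support of $T$. The operators $\Lambda_i$ are positive semidefinite, and their sum $2\int_0^\infty Te^{-2tT}dt$ is the projector onto that support. They therefore form a POVM once the kernel of $T$ is assigned to an arbitrary outcome. The receiver uses this POVM for the $N=N_JN_KN_M$ states $\rho_{B|u(i)}$, $i=(j,k,m)$, and discards $j$.

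The analysis rests on two lemmas. In both, $\rho_{UX}$ is a classical-quantum state, $U_1,\dots,U_N$ are independent with distribution $p_U$, $\rho_i\triangleq\rho_{X|U_i}$, and $0<\alpha\le\frac12$.

**Lemma 1 (Resolvability).**
$$\mathbb E\,\Delta\Big(\frac1N\sum_i\rho_i,\ \rho_X\Big)\le\frac1{2\alpha}(2N)^{-\alpha}\,2^{\alpha D_{1+\alpha}(U;X)}.$$

*Proof.* See Appendix A.

**Lemma 2 (Decoding).** *For each $i$, the operator (8) satisfies*
$$1-\mathbb E\operatorname{Tr}[\rho_i\Lambda_i]\le N^\alpha\,2^{-\alpha D_{1-\alpha}(U;X)}.$$

*Proof.* See Appendix B.

*Codebook Selection:* Let $\tau_E^k\triangleq\frac1{N_JN_M}\sum_{j,m}\rho_{E|u(j,k,m)}$, and define
$$\begin{aligned}
\delta_S&\triangleq\frac1{N_M}\sum_m\Delta(\tau_S^m,\rho_S),\\
\delta_B&\triangleq1-\frac1N\sum_i\operatorname{Tr}[\rho_{B|u(i)}\Lambda_i],\\
\delta_E&\triangleq\frac1{N_K}\sum_k\Delta(\tau_E^k,\rho_0).
\end{aligned}$$
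We have $2N_JN_K\ge2^{R_J+R_K}$, $2N_JN_M\ge2^{R_J+R}$, $N\le2^{R_J+R_K+R}$, and $\rho_E=\rho_0$. By the two lemmas, each of the nonnegative variables $2\alpha\delta_S/\epsilon_S$, $\delta_B/\epsilon_B$, and $2\alpha\delta_E/\epsilon_E$ has mean at most 1. Fix a codebook for which their sum is at most 3. Then
$$\delta_S\le\frac{3\epsilon_S}{2\alpha},\qquad\delta_B\le3\epsilon_B,\qquad\delta_E\le\frac{3\epsilon_E}{2\alpha}.\tag{9}$$

*Error Analysis:* Given $m$, measuring $K$, applying the channel, decoding, and testing whether $(\hat M,\hat K)\ne(m,K)$ amount to one binary measurement on $KAS$. Let $0\preceq\Gamma_m\preceq\mathbb I$ be its operator for the error outcome. Then
$$\begin{aligned}
P_e&=\frac1{N_M}\sum_m\|\Gamma_m^{1/2}\hat\psi_m\|^2\\
&\overset{(a)}\le\frac1{N_M}\sum_m\Big(\frac43\|\hat\psi_m-\psi_m\|^2+4\|\Gamma_m^{1/2}\psi_m\|^2\Big)\\
&\overset{(b)}\le\frac43\delta_S+4\delta_B,
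\end{aligned}$$
where

- $(a)$ uses the triangle inequality and $(x+y)^2\le\frac43x^2+4y^2$;
- $(b)$ uses (7) and the fact that $\tau^m_{KAS}$ is a uniform mixture over $(j,k)$, in which decoding $(j,k,m)$ correctly excludes an error.

With (9), this gives (3a).

*Covertness and Security Analysis:* By (6) and the concavity of the square root,
$$\|\tau_{KE}-\sigma_K\otimes\rho_0\|_1=\frac1{N_K}\sum_k\|\tau_E^k-\rho_0\|_1\le\sqrt{2\delta_E}.$$
Given $m$, the actual and ideal states of $KE$ are the images of $\hat\psi_m$ and $\psi_m$ under the same channel. Since channels contract the trace norm,
$$\|\hat\rho_{MKE}-\tau_{MKE}\|_1\le\frac1{N_M}\sum_m2\|\hat\psi_m-\psi_m\|\le2\sqrt{\delta_S}.$$
With (9), these give (3b) and (3c). ∎

No other choice of code removes the need for an additional term in the bound on the actual state.

**Proposition 1.** *There are a channel, an admissible state, and parameters $R,R_K,R_J$, with $\alpha=\frac14$, for which no code satisfies both inequalities in (4) when $\hat\rho_{KE}$ is the actual state.*

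*Proof.* See Appendix D.

### B. Asymptotic Results

Let $\mathcal R_{\text{CC-CSK}}$ be the set of nonnegative pairs that satisfy, for some admissible state,
$$R\le I(U;B)-I(U;S),\quad R_K\le I(U;B)-I(U;E),\quad R+R_K\le I(U;B).\tag{10}$$
This is the region of [1, Theorem 2]. It contains a pair of positive rates exactly when some admissible state satisfies
$$I(U;B)>\max\{I(U;S),I(U;E)\}.\tag{11}$$

**Theorem 2.** *Every nonnegative pair that satisfies (10) with strict inequalities for some admissible state is achievable. If some admissible state satisfies (11), then $\mathcal R_{\text{CC-CSK}}\subseteq\mathcal C_{\text{CC-CSK}}$.*

*Proof.* The strict inequalities allow us to choose $r$ with
$$\max\{0,\ I(U;S)-R_K,\ I(U;E)-R\}<r<I(U;B)-R-R_K.$$
For small enough $\alpha$, this remains true with $D_{1+\alpha}$ in place of $I$ on the left and $D_{1-\alpha}$ on the right. Apply Theorem 1 to the $n$th tensor power with $R_J=\lceil nr\rceil$. By additivity, $\epsilon_S$, $\epsilon_B$, and $\epsilon_E$ decay exponentially, and hence so do $P_e$ and (2a).

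Now let $(R,R_K)$ satisfy (10) for some admissible state. Mix that state with weight $\theta\in(0,1)$ of one that satisfies (11), and record the choice in $U$. The mixture is admissible. Because both states have the same marginals on $S$ and on $E$, the quantities $I(U;S)$ and $I(U;E)$ are affine in $\theta$, while $I(U;B)$ is concave. Thus $(1-\theta)(R,R_K)$ satisfies (10) strictly for the mixture. Let $\theta\to0$. ∎

**Remark 1.** Condition (11) is not stated in [1, Theorem 2], but the strict rate constraints in its proof cannot be met without it. If (11) fails for every admissible state, the region lies on the coordinate axes and the inclusion can be false. Appendix E gives an example.

## IV. Covert Secure Communication and Covert Secret Key Generation

One change to the proof gives the counterparts of [1, Theorems 5 and 6], in which the message is also secret.

### A. One-Shot Results

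**Theorem 3.** *Theorem 1 remains true with (3b) replaced by*
$$\|\tau_{MKE}-\rho_M\otimes\sigma_K\otimes\rho_0\|_1\le\sqrt{3\epsilon_E'/\alpha},\qquad\epsilon_E'\triangleq2^{\alpha(D_{1+\alpha}(U;E)-R_J)}.$$
*In particular, the metric (2b) is at most $\sqrt{3\epsilon'_E/\alpha}+\sqrt{6\epsilon_S/\alpha}$.*

*Proof.* Redefine $\delta_E$ as the average over $(k,m)$ of $\Delta\big(\frac1{N_J}\sum_j\rho_{E|u(j,k,m)},\rho_0\big)$, and apply Lemma 1 with $N_J$ codewords. The rest is unchanged. ∎

### B. Asymptotic Results

**Theorem 4.** *If some admissible state satisfies (11), then $\mathcal C_{\text{CSC-CSK}}$ contains every nonnegative pair that satisfies, for some admissible state,*
$$R\le I(U;B)-I(U;S),\qquad R+R_K\le I(U;B)-I(U;E).$$

*Proof.* Repeat the proof of Theorem 2, using Theorem 3 and
$$\max\{I(U;S)-R_K,\ I(U;E)\}<r<I(U;B)-R-R_K.\qquad∎$$

## V. Conclusions and Open Problems

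The achievability results of [1] for non-causal CSI reduce to two elementary estimates for the functional (5). We leave two questions open. The additional term (3c) is of order $\sqrt{\epsilon_S}$, whereas the example in Appendix D only forces a term of order $\epsilon_S$, and we do not determine the best order. We also do not decide whether a state with $I(U;B)=I(U;S)>I(U;E)$ yields a positive key rate when no admissible state satisfies (11).

## Appendix A: Proof of Lemma 1

Write $\rho\triangleq\rho_X$ and $\tau\triangleq\frac1N\sum_i\rho_i$. Let $Z$ be any Hermitian-valued function of $(U_1,\dots,U_N)$, and set
$$Z_0\triangleq\mathbb EZ,\qquad Z_i\triangleq\mathbb E[Z|U_i]-Z_0\quad(1\le i\le N).$$
Then
$$\begin{aligned}
\mathbb E\operatorname{Tr}[(\tau-\rho)Z]&\overset{(a)}=\frac1N\sum_{i=1}^N\mathbb E\operatorname{Tr}[\rho_iZ_i],\\
\mathbb E\operatorname{Tr}[\tau Z^2]&\overset{(b)}\ge\frac1N\sum_{i=1}^N\mathbb E\operatorname{Tr}[\rho_i(Z_0+Z_i)^2],\\
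\mathbb E\operatorname{Tr}[\rho Z^2]&\overset{(c)}\ge\operatorname{Tr}[\rho Z_0^2]+\sum_{i=1}^N\mathbb E\operatorname{Tr}[\rho Z_i^2],
\end{aligned}$$
where

- $(a)$ follows by conditioning on $U_i$, since $\mathbb E\rho_i=\rho$ and $\mathbb EZ_i=0$;
- $(b)$ follows from $\mathbb E[Z^2|U_i]-(Z_0+Z_i)^2=\mathbb E[(Z-Z_0-Z_i)^2|U_i]\succeq0$;
- $(c)$ is Bessel's inequality for the positive semidefinite form $\operatorname{Re}\mathbb E\operatorname{Tr}[\rho VV']$. Indeed, $Z_0,\dots,Z_N$ are orthogonal by independence. The remainder $Z-\sum_{i=0}^NZ_i$ is orthogonal to all of them, because its conditional mean given any $U_i$ is zero.

We also have $\operatorname{Tr}[\rho Z_0^2]=\mathbb E\operatorname{Tr}[\rho_iZ_0^2]$ and
$$(Z_0+Z_i)^2+Z_0^2=\tfrac12Z_i^2+\tfrac12(2Z_0+Z_i)^2\succeq\tfrac12Z_i^2.$$
Therefore
$$\mathbb E\big[2\operatorname{Tr}[(\tau-\rho)Z]-\operatorname{Tr}[(\tau+\rho)Z^2]\big]\le\frac1N\sum_{i=1}^N\mathbb E\big[2\operatorname{Tr}[\rho_iZ_i]-\operatorname{Tr}[(\tfrac12\rho_i+N\rho)Z_i^2]\big].$$
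Since $Z$ may be chosen separately for each codebook, (5) gives
$$\mathbb E\,\Delta(\tau,\rho)\le\mathbb E\,\Phi\big(\rho_1,\tfrac12\rho_1+N\rho\big).\tag{12}$$

The rest is scalar. For $y\ge0$, the weighted arithmetic-geometric mean inequality gives
$$y^{1-\alpha}\le(1-\alpha)y+\alpha\le(1-\alpha)(1+y)\le\frac{1+y}{4\alpha},$$
so $y/(1+y)\le y^\alpha/(4\alpha)$. In any basis, let $a\triangleq\langle x|\rho_1|x\rangle$ and $b\triangleq\langle x|\rho|x\rangle$. If $b=0$, then $a=0$ and this term contributes nothing. Otherwise, with $y=a/(2Nb)$,
$$\frac{a^2}{a/2+Nb}=\frac{2ay}{1+y}\le\frac{(2N)^{-\alpha}}{2\alpha}\,a^{1+\alpha}b^{-\alpha}.$$
Summing over $x$ and applying (14) below bounds $\Phi$ in (12) by $\frac1{2\alpha}(2N)^{-\alpha}Q_{1+\alpha}(\rho_1\|\rho)$. The lemma follows from (1). ∎

## Appendix B: Proof of Lemma 2

Integrating the derivative of $e^{-tT}\rho_ie^{-tT}$ gives $T\Lambda_i+\Lambda_iT=2\rho_i$. Hence, for every Hermitian $Z$,
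$$\operatorname{Tr}[\rho_i\Lambda_i]-\big(2\operatorname{Tr}[\rho_iZ]-\operatorname{Tr}[TZ^2]\big)=\operatorname{Tr}[T(Z-\Lambda_i)^2]\ge0.\tag{13}$$
Take $Z$ to be the projector onto the support of $(\rho_i-N\rho_X)_+$. It depends only on $U_i$, and $\mathbb E[T|U_i]=\rho_i+(N-1)\rho_X$. Thus
$$\mathbb E\operatorname{Tr}[\rho_i\Lambda_i]\ge\mathbb E\operatorname{Tr}[(\rho_i-(N-1)\rho_X)Z]\ge\mathbb E\operatorname{Tr}[(\rho_i-N\rho_X)_+].$$
The lemma follows from (15) below and (1). ∎

## Appendix C: Two Standard Inequalities

Let $\rho,\sigma$ be states with $\operatorname{supp}\rho\subseteq\operatorname{supp}\sigma$, and let $0<\alpha<1$. For any orthonormal basis and any $N>0$,
$$\sum_{x:\,\sigma_x>0}\rho_x^{1+\alpha}\sigma_x^{-\alpha}\le Q_{1+\alpha}(\rho\|\sigma),\tag{14}$$
$$1-\operatorname{Tr}[(\rho-N\sigma)_+]\le N^\alpha Q_{1-\alpha}(\rho\|\sigma).\tag{15}$$
Both are known, and we include their proofs for completeness. They use Hölder's inequality for Schatten norms, the operator monotonicity of $t^s$ for $0<s<1$, and the Araki–Lieb–Thirring inequality [21]. The last states that $\operatorname{Tr}[(VGV)^q]\le\operatorname{Tr}[V^qG^qV^q]$ for $V,G\succeq0$ and $q\ge1$, with the reverse inequality for $0<q\le1$.

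Inequality (14) is a special case of data processing [18]. Let $L$ be its left-hand side, and set $q\triangleq(1+\alpha)/\alpha$, $V\triangleq\sigma^{1/(2q)}$, and $G\triangleq\sum_{x:\sigma_x>0}(\rho_x/\sigma_x)^\alpha|x\rangle\langle x|$. Then $\operatorname{Tr}[\rho G]=\operatorname{Tr}[\sigma G^q]=L$, so
$$L\le\|V^{-1}\rho V^{-1}\|_{1+\alpha}\,\|VGV\|_q\le Q_{1+\alpha}(\rho\|\sigma)^{\frac1{1+\alpha}}L^{\frac\alpha{1+\alpha}}.$$
Rearranging gives (14).

Inequality (15) follows from the quantum Chernoff bound [22], for which we recall Ozawa's argument [23]. Let $\xi\triangleq N\sigma$ and $\omega\triangleq\xi+(\rho-\xi)_+$, so that $\omega\succeq\rho$ and $\omega\succeq\xi$. Operator monotonicity, used three times, gives
$$\begin{aligned}
1-\operatorname{Tr}[\rho^{1-\alpha}\xi^\alpha]&\le\operatorname{Tr}[\rho^{1-\alpha}(\omega^\alpha-\xi^\alpha)]\le\operatorname{Tr}[\omega^{1-\alpha}(\omega^\alpha-\xi^\alpha)]\\
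&\le\operatorname{Tr}[\omega-\xi]=\operatorname{Tr}[(\rho-N\sigma)_+].
\end{aligned}$$
Finally, $\operatorname{Tr}[\rho^{1-\alpha}\sigma^\alpha]\le Q_{1-\alpha}(\rho\|\sigma)$ by the Araki–Lieb–Thirring inequality with $q=1-\alpha$. ∎

## Appendix D: Proof of Proposition 1

Take $\alpha=\frac14$, $R=3$, $R_K=0$, $\eta\triangleq2^{-13}$, and $d\triangleq2^{R_J+27}$. Let $A=A_1A_2$, where $A_2$ is a qubit and both $A_1$ and $S$ have basis $|0\rangle,\dots,|d\rangle$. For $1\le u\le d$, define
$$|\varphi_u\rangle_{A_2S}\triangleq\sqrt{1-\eta}\,|0\rangle|0\rangle+\sqrt\eta\,|1\rangle|u\rangle,\qquad\varphi_u\triangleq|\varphi_u\rangle\langle\varphi_u|.$$
Let $U$ be uniform on $\{1,\dots,d\}$, let $\rho_{AS|u}\triangleq|u\rangle\langle u|\otimes\varphi_u$, and let the CSI be a purification of the resulting $\rho_S$.

The channel measures $A_1$ in its basis.

- On outcome $u\ge1$, it outputs $B=u$ and measures $\{\varphi_u,\mathbb I-\varphi_u\}$ on $A_2S$, giving $E=0$ or $E=1$, respectively.
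- On outcome $0$, it outputs $E=0$ and a uniform $B\in\{1,\dots,d\}$.

The idle input has $A_1$ in the state $|0\rangle$. Thus $\rho_E=\rho_0=|0\rangle\langle0|$, and the state is admissible. Moreover, $v_S=v_E=2$, $v_B=1$, and
$$D_{1+\alpha}(U;E)=0,\qquad D_{1-\alpha}(U;B)=\log d,\qquad2^{\alpha D_{1+\alpha}(U;S)}=1-\eta+\eta d^\alpha.$$
As $R_J\to\infty$, the two right-hand sides in (4) tend to $\frac18+\frac3{16}<\frac12$ and to $0$. It therefore suffices to show that every code with $P_e\le\frac12$ has $\|\hat\rho_E-\rho_0\|_1\ge\eta/12$.

Let $P_u\triangleq\mathbb I_{A_2}\otimes|u\rangle\langle u|_S$. Write an arbitrary vector as $\psi=c|\varphi_u\rangle+\psi^\perp$ with $\psi^\perp$ orthogonal to $|\varphi_u\rangle$. Then
$$\eta|c|^2=\|P_u\psi-P_u\psi^\perp\|^2\le2\|P_u\psi\|^2+2\|\psi^\perp\|^2,$$
and hence
$$\eta\,\mathbb I\preceq2P_u+3(\mathbb I-\varphi_u).\tag{16}$$
For any code, let $\omega_{m,u}$ be the unnormalized state of $A_2S$ when the message is $m$ and the channel obtains outcome $u\ge1$. Let $f_{m,u}\triangleq\operatorname{Tr}[\omega_{m,u}(\mathbb I-\varphi_u)]$. The encoder cannot change the marginal on $S$, so $\operatorname{Tr}[\omega_{m,u}P_u]\le\langle u|\rho_S|u\rangle=\eta/d$. By (16),
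$$\mathbb P\{B=u|M=m\}\le\operatorname{Tr}[\omega_{m,u}]+\frac1d\le\frac3d+\frac{3f_{m,u}}\eta.$$
Multiply by $\frac18\mathbb P\{\hat M=m|B=u\}$ and sum over $m$ and $u$. Since $\frac18\sum_{m,u}f_{m,u}=\mathbb P\{E=1\}$, we get
$$1-P_e\le\frac38+\frac3\eta\,\mathbb P\{E=1\}.$$
If $P_e\le\frac12$, then $\|\hat\rho_E-\rho_0\|_1=2\,\mathbb P\{E=1\}\ge\eta/12$. ∎

## Appendix E: Proof of Remark 1

Let $S$ be trivial, and let $B=E$ be the output of a binary symmetric channel with crossover probability $p\in(0,\frac12)$. Let the idle input be uniform. For uniform $U=A$, the region (10) contains $(I(U;B),0)$, and $I(U;B)>0$. We show that no positive message rate is achievable.

Consider a reliable and covert sequence of codes with message rate $R$. We may assume that the message is decoded by a deterministic function $f$. Let $e$ be a uniformly random unit vector in $\{0,1\}^n$, independent of everything else. Adding $e$ to the noise multiplies the probability of a noise pattern of weight $w$ by
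$$\frac wn\cdot\frac{1-p}p+\Big(1-\frac wn\Big)\frac p{1-p}.$$
This factor is bounded and tends to 1 in probability, so the noise distribution changes by $o(1)$ in total variation. Hence $f(B^n)=M=f(B^n\oplus e)$ with probability $1-o(1)$.

By covertness, a uniform $V\in\{0,1\}^n$ then satisfies $\mathbb P\{f(V)=f(V\oplus e)\}=1-o(1)$. Let $V_{\setminus t}$ denote $V$ with its $t$th coordinate removed. As in the proof of Han's inequality, the chain rule gives
$$n-H(f(V))=H(V|f(V))\ge\sum_{t=1}^nH\big(V_t\,\big|\,V_{\setminus t},f(V)\big)=n\,\mathbb P\{f(V)=f(V\oplus e)\}.$$
Thus $H(f(V))=o(n)$. On the other hand, the distribution of $f(V)$ is within $o(1)$ of that of $M$ in total variation, so $H(f(V))=nR-o(n)$. Therefore $R=0$. ∎
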